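\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm, bottom=25mm, left=28mm, right=28mm]{geometry}
\usepackage[bookmarks=false,hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\tr}{tr}
\def\ex{\mathrm{ex}}
\def\e{\varepsilon}

\title{Rainbow Tur\'an number of even cycles via a trace inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How many edges can a properly edge-coloured graph on $n$ vertices have if each of its $2k$-cycles repeats a colour? Settling a conjecture of Keevash, Mubayi, Sudakov and Verstra\"ete, Janzer showed that the answer is $O(n^{1+1/k})$. We give a short proof of this theorem, with the explicit bound $8k^2n^{1+1/k}$. One elementary trace inequality controls both the repeated colours and the repeated vertices of a closed walk. The only result used without proof is that a real symmetric matrix can be orthogonally diagonalised.
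\end{abstract}

\section{Introduction}

The purpose of this note is to give a simple, self-contained proof of the tight upper bound for the rainbow Tur\'an number of even cycles. We first recall the problem and then compare the argument with the existing ones.

\subsection{Rainbow Tur\'an numbers}

An edge-colouring is \emph{proper} if edges sharing a vertex get different colours, and a subgraph is \emph{rainbow} if no colour occurs on it twice. Let $\ex^*(n,H)$ be the largest number of edges in an $n$-vertex graph which has a proper edge-colouring without a rainbow copy of $H$. This function goes back to Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV07}. They proved that $\ex^*(n,C_{2k})=\Omega(n^{1+1/k})$ and conjectured a matching upper bound, which they obtained for $C_4$ and $C_6$. After progress by Das, Lee and Sudakov \cite{DLS13}, the conjecture was confirmed by Janzer.

\begin{theorem}[Janzer \cite{Ja23}] \label{thm:janzer}
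If $k\geq 2$ is fixed, then $\ex^*(n,C_{2k})=O(n^{1+1/k})$.
\end{theorem}

This contains the even cycle theorem of Bondy and Simonovits \cite{BS74}. Janzer bounds the number of degenerate closed walks of length $2k$ by a two-parameter dyadic decomposition. He combines this with the log-convexity of closed walk counts, Sidorenko's inequality for even cycles and a regularisation lemma. Kim, Lee, Liu and Tran \cite{KLLT24} found a second proof, based on repeated applications of the Cauchy--Schwarz inequality and a new regularisation lemma, and obtained the bound $10^5k^3n^{1+1/k}$.

It is known that regularisation can be avoided by weighting the walks. Jiang, Letzter, Methuku and Yepremyan \cite{JLMY21} derived weighted forms of Janzer's lemmas. Janzer and Sudakov \cite{JS24} used weights to find rainbow cycles of unrestricted length, a problem in which repeated vertices do no harm. For a fixed length, a weighted estimate covering both vertices and colours is given by Liu and Yang \cite[Section~2.2]{LY26}.

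We prove Theorem \ref{thm:janzer} in the following explicit form.

\begin{theorem} \label{thm:main}
For all integers $k\geq 2$ and $n\geq 1$,
$$\ex^*(n,C_{2k})\leq 8k^2n^{1+1/k}.$$
\end{theorem}

Janzer extended his theorem to the theta graph $\theta_{k,t}$, in which two vertices are joined by $t$ internally disjoint paths with $k$ edges each. One more paragraph recovers this extension.

\begin{theorem} \label{thm:theta}
For all integers $k,t\geq 2$ and $n\geq 1$,
$$\ex^*(n,\theta_{k,t})\leq 4k^2t^2n^{1+1/k}.$$
\end{theorem}

\subsection{Overview of the proof}

We keep Janzer's plan of bounding the degenerate closed walks of length $2k$ in terms of the closed walks of length $2k-2$, and we use the weights of Janzer and Sudakov. The simplification is in the proof of this bound, which is the main step in all the arguments above. There, the walk is cut into two halves, and these are compared by a dyadic decomposition or by Cauchy--Schwarz.

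Here we instead use an exact formula. If $A$ is the weighted adjacency matrix, then the weight of the closed walks with the same colour in two given positions is a sum of terms $\tr(BA^aBA^b)$ with $B$ symmetric. The same is true for a repeated vertex, provided that we let $B$ describe the two steps through that vertex. Diagonalising $A$ shows at once that, for a given even value of $a+b$, such a trace is largest when $a=0$. In both cases $a=0$ means that the walk goes along an edge and straight back, and such walks are easy to count. To finish, we look at the eigenvalues of $A$ one at a time, so the log-convexity step is not needed either.

The resulting comparison with backtracking walks is not a new statement. It appears without weights in \cite[Section~2]{KLLT24}, and with weights, for colours, in \cite[Section~3]{JS24}. Both papers obtain it from a system of Cauchy--Schwarz inequalities linking different pairs of positions, by considering the worst pair. The trace inequality is also known, as a step in proofs of the matrix Khintchine inequality (see Tropp \cite[Fact~2.4]{Tr16}). Our contribution is the observation that it disposes of both kinds of degeneracy directly. Related analytic ideas for discarding terms with a repeated index occur in Ruzsa's work on symmetric linear equations \cite{Ru93} and in Pisier's inequality for $p$-orthogonal sums \cite{Pi00}.

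\medskip

Section \ref{sec:key} contains the key lemma. Theorems \ref{thm:main} and \ref{thm:theta} are deduced in Section \ref{sec:cycle}, and Section \ref{sec:remarks} has some comments on the scope of the method.

\medskip

\textbf{Notation.} We write $d(v)$ for the degree and $N(v)$ for the neighbourhood of a vertex $v$. A \emph{closed $m$-walk} is a sequence $(x_1,\dots,x_m)$ of vertices in which $x_ix_{i+1}$ is an edge for every $i$, with indices taken modulo $m$. For a graph $G$ without isolated vertices, $A$ denotes the symmetric matrix with
$$A_{uv}=\frac{1}{\sqrt{d(u)d(v)}} \quad \text{if } uv\in E(G), \qquad A_{uv}=0 \quad \text{otherwise}.$$
The \emph{weight} of a walk is the product of $A_{uv}$ over its steps $uv$, and the weight of a set of walks is the sum of their weights. Thus the closed $m$-walks have weight $\tr(A^m)$, and rotating a closed walk does not change its weight.

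\section{The key lemma} \label{sec:key}

Call a closed $2k$-walk \emph{degenerate} if, for some $i\neq j$, either $x_i=x_j$ or the edges $x_ix_{i+1}$ and $x_jx_{j+1}$ have the same colour. Every other closed $2k$-walk traces a rainbow $C_{2k}$.

\begin{lemma} \label{lemma:key}
Let $k\geq 2$. In a properly edge-coloured graph with minimum degree $\delta\geq 1$, the degenerate closed $2k$-walks have weight at most $\frac{4k^2}{\delta}\tr(A^{2k-2})$.
\end{lemma}

We start with the trace inequality.

\begin{lemma} \label{lemma:trace}
Let $M$ and $B$ be real symmetric matrices of the same size, and let $a,b\geq 0$ be integers with $a+b$ even. Then
$$\tr(BM^aBM^b)\leq \tr(B^2M^{a+b}).$$
\end{lemma}

\begin{proof}
After an orthogonal change of basis, $M$ is diagonal with entries $\lambda_1,\lambda_2,\dots$, and $B$ is still symmetric. Then
$$\tr(B^2M^{a+b})-\tr(BM^aBM^b)=\sum_{i,j}B_{ij}^2(\lambda_i^{a+b}-\lambda_j^a\lambda_i^b)=\sum_{i<j}B_{ij}^2(\lambda_i^a-\lambda_j^a)(\lambda_i^b-\lambda_j^b).$$
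Each term of the last sum is non-negative, since $x^a$ and $x^b$ are both non-decreasing in $x$ when $a$ and $b$ are odd, and both non-decreasing in $|x|$ when $a$ and $b$ are even.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:key}]
Let $\beta$ be the weight of the closed $2k$-walks with $x_1=x_3$. Every vertex $v$ satisfies $(A^2)_{vv}=\sum_{u\in N(v)}\frac{1}{d(u)d(v)}\leq \frac{1}{\delta}$, so
$$\beta=\sum_v (A^2)_{vv}(A^{2k-2})_{vv}\leq \frac{1}{\delta}\tr(A^{2k-2}).$$
A degenerate walk has at least one of $2\binom{2k}{2}\leq 4k^2$ possible coincidences. It therefore suffices to show that the walks with any given coincidence have weight at most $\beta$.

\medskip

\noindent\textbf{A repeated colour.} By rotation, we may assume that the two edges are $x_1x_2$ and $x_jx_{j+1}$, where $2\leq j\leq 2k$. For a colour $c$, let $B_c$ be the symmetric matrix which agrees with $A$ on the edges of colour $c$ and is zero elsewhere. The weight in question equals
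$$\sum_c \tr(B_cA^{j-2}B_cA^{2k-j}).$$
By Lemma \ref{lemma:trace}, this is largest for $j=2$. As the colouring is proper, $x_1x_2$ and $x_2x_3$ have the same colour exactly when $x_1=x_3$. So the value for $j=2$ is $\beta$.

\medskip

\noindent\textbf{A repeated vertex.} Consecutive vertices of a walk are distinct, so by rotation we may assume that the coincidence is $x_2=x_j$, where $4\leq j\leq 2k$. For a vertex $v$, let $B_v$ be the symmetric matrix whose $(u,w)$ entry is $A_{uv}A_{vw}$. The weight in question equals
$$\sum_v \tr(B_vA^{j-4}B_vA^{2k-j}),$$
the two factors $B_v$ accounting for $x_1x_2x_3$ and $x_{j-1}x_jx_{j+1}$. By Lemma \ref{lemma:trace}, this is largest for $j=4$. It is then the weight of the walks with $x_2=x_4$, which is $\beta$ by rotation.
\end{proof}

\section{Finding a rainbow $2k$-cycle} \label{sec:cycle}

It remains to compare $\tr(A^{2k})$ with the bound in the key lemma.

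\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $D=8k^2n^{1/k}$ and take a properly edge-coloured graph with $n$ vertices and more than $Dn$ edges. Repeatedly deleting vertices of degree at most $D$ removes at most $Dn$ edges, so it leaves a non-empty subgraph $G$ with minimum degree $\delta>D$. Let $A$ be the matrix of $G$ and set $\e=4k^2/\delta$, so that $\e\leq \frac12 n^{-1/k}$.

The matrix $A$ has at most $n$ eigenvalues $\lambda_i$. One of them is $1$, with eigenvector $(\sqrt{d(v)})_{v\in V(G)}$. For each of the others we have $\lambda_i^{2k-2}(\lambda_i^2-\e)\geq -\e^k$, because the left-hand side can be negative only when $\lambda_i^2<\e$. Hence
\begin{equation} \label{eqn:positive}
\tr(A^{2k})-\e\tr(A^{2k-2})=\sum_i\lambda_i^{2k-2}(\lambda_i^2-\e)\geq 1-\e-n\e^k\geq 1-\frac12-\frac{1}{2^k}\geq \frac14.
\end{equation}
By Lemma \ref{lemma:key}, the non-degenerate closed $2k$-walks have weight at least $1/4$. In particular there is one, and it traces a rainbow $C_{2k}$.
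\end{proof}

\subsection{Finding rainbow theta graphs}

For theta graphs we add a weighted form of Janzer's sampling argument \cite{Ja23}.

\begin{proof}[Proof of Theorem \ref{thm:theta}]
Suppose that a properly edge-coloured $n$-vertex graph has more than $4k^2t^2n^{1+1/k}$ edges but no rainbow $\theta_{k,t}$. As above, pass to a subgraph $G$ with minimum degree $\delta>4k^2t^2n^{1/k}$.

Given vertices $x,y$ with $(A^k)_{xy}>0$, choose $t$ walks of length $k$ from $x$ to $y$ independently, with probabilities proportional to their weights. Some two of them must form a degenerate closed $2k$-walk, or else their union would be a rainbow $\theta_{k,t}$. By symmetry, the first two do so with probability at least $1/\binom{t}{2}\geq 2/t^2$. Multiplying by $((A^k)_{xy})^2$ and summing over $x$ and $y$, we find that the degenerate closed $2k$-walks have weight at least $2\tr(A^{2k})/t^2$. Lemma \ref{lemma:key} now gives $\tr(A^{2k})\leq \e\tr(A^{2k-2})$ with $\e=2k^2t^2/\delta\leq \frac12n^{-1/k}$. This contradicts (\ref{eqn:positive}), whose proof is valid whenever $0<\e\leq \frac12n^{-1/k}$.
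\end{proof}

\section{Concluding remarks} \label{sec:remarks}

\noindent
{\bf Counting rainbow cycles.} An $n$-vertex graph with average degree $d>16k^2n^{1/k}$ has a subgraph with minimum degree at least $d/2$, in which each closed $2k$-walk has weight at most $(d/2)^{-2k}$. Under any proper colouring, the non-degenerate walks in this subgraph have weight at least $1/4$, and each $2k$-cycle is traced by $4k$ walks. So there are at least $(d/2)^{2k}/(16k)$ rainbow copies of $C_{2k}$. See \cite{KLLT24} for an earlier supersaturation result obtained by counting closed walks.

\vspace{3mm}
\noindent
{\bf The dependence on $k$.} Taking $k=\lceil \log_2 n\rceil$ in Theorem \ref{thm:main} shows that a properly edge-coloured graph with no rainbow cycle has $O(n(\log n)^2)$ edges, as proved in \cite{JS24,KLLT24}. The best known bound is $O(n\log n\log\log n)$. It is due to Alon, Buci\'c, Sauermann, Zakharov and Zamir \cite{ABSZZ25}, and Lin \cite{Li26} has recently given it a short proof. These two arguments do not prescribe the length of the cycle. If the factor $8k^2$ in Theorem \ref{thm:main} could be reduced to $O(k)$, then the conjectured bound $O(n\log n)$ would follow.

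\vspace{3mm}
\noindent
{\bf Other conflicts.} For his further applications, Janzer \cite{Ja23} allows arbitrary locally sparse conflict relations between vertices or edges. Our trace formulae use the fact that a conflict is an equality of two colours or of two vertices, and we do not claim a new proof of those more general lemmas.

\end{document}
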